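\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Optimal Randomized Guessing of Finite--State Sources\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret word drawn from a known source $P$ is to be found by independent random
guesses. For the moment of order $\zeta$ of the number of guesses, the optimal
guessing distribution is proportional to $P^{1/(1+\zeta)}$. When the source has
hidden states, this distribution has no product form, and the Lempel--Ziv guesser
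attains its performance only in the exponent, for a fixed number of states and a
growing length. We show that the optimal distribution can be generated, up to a
factor $1-\epsilon$ at every word, in time polynomial in the length, the number of
states and $1/\epsilon$. The result holds for all finite--state sources, with or
without side information, and more generally for ambiguous context--free grammars
and sum--product circuits. We also give a guarantee for every individual secret,
and randomized polynomial--time approximation schemes for the R\'enyi entropy of
every fixed order, for the moments of the optimal guessing list, and for the
guessing exponent of an irreducible finite--state source. All of these follow from
one theorem on summing and sampling $f(P(x))$, for any increasing function $f$ of
polynomial growth. In the converse direction, optimal randomized guessing is
NP--hard for sources about which one knows only how to compute the next--symbol
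probabilities.
\end{abstract}

\section{Introduction}

Suppose that a word $X\in\calX^n$ is drawn from a distribution $P$, and that an
attacker submits candidates until one of them equals $X$. The best order is that of
decreasing probability \cite{Massey94}. Arikan \cite{Arikan96} showed that the
$\zeta$--th moment of the resulting number of guesses is governed by the R\'enyi
entropy of order $1/(1+\zeta)$.

Following a list requires the attacker to remember its position, and requires
several attackers to coordinate. Both needs disappear if the guesses are drawn
independently at random, and little is lost, provided that they are drawn with
probabilities proportional to $P(x)^{1/(1+\zeta)}$ \cite{HS10,Boztas12,SHBCM19}.
For memoryless and Markov sources, this tilted distribution is easy to generate.
For a non--unifilar finite--state source, that is, a hidden Markov source, $P(x)$
is a sum over exponentially many state sequences, and its fractional power does not
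factor. Tilting the state sequences instead of the words can lose an exponential
factor, since different words may be produced in very different numbers of ways.

Merhav and Cohen \cite{MC19} went around this obstacle by driving the decoder of the
Lempel--Ziv algorithm \cite{ZL78} with random bits. This attains the optimal
exponent for every finite--state source, without knowing the source. Merhav
\cite{Merhav19} then proved that, for every individual secret, the same scheme is
asymptotically as good as any finite--state guessing machine. These are statements
about a fixed number of states, $s$, and a length $n$ that tends to infinity. The
bounds of \cite{Merhav19} leave a gap of order at least $\log s/\log n$ in the
exponent, and they give no information when $s$ exceeds $n$. In password guessing,
however, the secret is short and the model, typically a Markov model or a
probabilistic grammar \cite{NS05,Weir09}, is very large. The question that remains is
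whether the optimal guessing distribution itself can be generated efficiently, for
all $n$ and $s$.

There are reasons to expect a negative answer. Finding the most probable word of a
hidden Markov source, which is the first entry of the optimal list, is NP--hard
\cite{LP02}. Exact computation with real powers of such sums of products is
\#P--hard \cite{Vergari21}. Nevertheless, the answer is affirmative. We prove the
following for finite--state sources, and for a wider class that includes
context--free grammars.
\begin{enumerate}
\item Each guess can be generated in polynomial time from a distribution that
dominates $1-\epsilon$ times the optimal one.
\item A single polynomial--time guesser finds every individual secret after a number
of guesses that is within a polynomial factor of a smoothed version of its rank.
This guesser is within a polynomial factor of the optimal list for all moments
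simultaneously.
\item The fundamental limits can be computed. There are randomized polynomial--time
approximation schemes for $\sum_xP(x)^q$, for every fixed $q\ge0$, and for the
moments of the optimal list. For irreducible finite--state sources there is one for
the guessing exponent as well.
\end{enumerate}
The common source of these results is Theorem \ref{engine}, which approximates
$\sum_xf(P(x))$, and samples in proportion to $f(P(x))$, for every increasing $f$ of
polynomial growth.

The closest earlier results concern the case $q=0$, which is the problem of counting
the words of length $n$ that an automaton or a grammar can produce. Karp, Luby and
Madras \cite{KLM89} treated formulas in disjunctive normal form, and Gore {\it et
al.} \cite{Gore97} gave a quasi--polynomial algorithm for grammars. Polynomial time
was achieved by Arenas, Croquevielle, Jayaram and Riveros \cite{ACJR21} for automata,
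and by Meel and de Colnet \cite{MdC24} for grammars and decomposable circuits.
Theorem \ref{engine} contains the existence of these approximation schemes as a
special case, and its proof does not use them. For integer $q$ and finite--state
sources, the sum can be evaluated by tensor powers \cite{BS17}. Guessing requires
$0<q<1$, and for these orders we know of no earlier polynomial--time algorithm, even
for finite--state sources.

We take from \cite{ACJR21,MdC24} the idea of keeping a small, reusable sample at each
node of a dynamic program. Unbiased thinning of weighted samples is familiar from
particle filters \cite{FC03}, and our retention probabilities are in the spirit of
sensitivity sampling \cite{LS10}. The main point of our analysis is that the
intermediate samples are never required to be accurate. The final estimate is treated
as the end of a martingale, and each increment is controlled by a first--moment
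calculation.

Section \ref{ps} defines the sources and the guessers. Section \ref{conv} shows what
cannot be done in polynomial time. Section \ref{direct} contains the algorithm and
the direct theorems, and Section \ref{limits} applies them to the computation of the
fundamental limits. Side information is treated in Section \ref{si}.

\section{Problem Setting}
\label{ps}

Let $\calX$ be an alphabet of size $\alpha\ge2$. For $x\in\calX^n$ and
$S\subseteq\{1,\ldots,n\}$, let $x_S$ be the restriction of $x$ to $S$. Logarithms
are to the base 2, unless written as $\ln$, and $\calI\{\cdot\}$ is the indicator
function.

A {\it finite--state source} has $s$ states, an initial state $z_1$, and rational
probabilities $P(a,z'|z)$ of emitting $a$ and moving from $z$ to $z'$. Thus,
\begin{equation}
\label{hmm}
P(x)=\sum_{z_2,\ldots,z_{n+1}}\prod_{i=1}^nP(x_i,z_{i+1}|z_i).
\end{equation}
No positivity or mixing is assumed. The output of a guessing machine of
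\cite{Merhav19} is a source of this kind.

It is no harder to work with a more general model, known as a sum--product circuit
\cite{Darwiche03,PD11}. A {\it circuit} is an acyclic network of $M$ gates. Each gate
$g$ has a nonempty {\it scope} $S_g\subseteq\{1,\ldots,n\}$ and computes a function
$A_g:\calX^{S_g}\to\{0,1,2,\ldots\}$. There are three kinds of gates.
\begin{itemize}
\item A {\it leaf} has a scope of size one, and $A_g$ is given by a table.
\item A {\it sum gate} has inputs $h$ with $S_h=S_g$, and $A_g=\sum_hw_{g,h}A_h$,
where the weights $w_{g,h}$ are positive integers.
\item A {\it product gate} has two inputs, $h$ and $h'$, whose scopes partition
$S_g$, and $A_g(u)=A_h(u_{S_h})A_{h'}(u_{S_{h'}})$.
\end{itemize}
The output gate has scope $\{1,\ldots,n\}$, and its function is denoted by $A$. When
$A$ is not identically zero, we call $P(x)=A(x)/\sum_yA(y)$ a {\it decomposable
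source}. Let $L\ge\max\{n,\alpha,M\}$ be the length of the binary description of the
circuit. Let $B$ be the least nonnegative integer such that
\begin{equation}
\label{mass}
\sum_uA_g(u)\le2^B\quad\mbox{for every gate }g.
\end{equation}
We shall see that $B\le L$. Any one value $A_g(u)$, and the sums in (\ref{mass}), can
be computed in polynomial time by one pass through the circuit.

Two examples are of primary interest.\\

\noindent
1.\ Finite--state sources are decomposable. Multiply the probabilities $P(a,z'|z)$ by
a common denominator, to obtain integers $\mu(a,z'|z)$. Put
$A_{n,z}(x_n)=\sum_{z'}\mu(x_n,z'|z)$ and, for $i<n$,
\begin{equation}
\label{backward}
A_{i,z}(x_i,\ldots,x_n)=\sum_{a,z'}\mu(a,z'|z)\cdot\calI\{x_i=a\}\cdot
A_{i+1,z'}(x_{i+1},\ldots,x_n).
\end{equation}
This is a circuit whose output, $A_{1,z_1}$, is proportional to (\ref{hmm}). Its
description length is polynomial in $n$, $s$, $\alpha$ and the bit length of the
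probabilities.\\

\noindent
2.\ A probabilistic context--free grammar in Chomsky normal form, with rational
probabilities and conditioned on producing a word of length $n$, is decomposable.
There is one sum gate for each nonterminal and each interval of positions, and it adds
the contributions of all rules and all split points. The grammar may be ambiguous.\\

A {\it memoryless guesser} is a randomized algorithm that receives the description of
the source and fresh fair bits, runs for time polynomial in the description length,
and outputs a word. We denote the distribution of this word by $Q$. The algorithm is
run independently, with nothing retained between runs, until it outputs the secret
$x$. The number of runs, $G(x)$, is geometric with parameter $Q(x)$. This is the
guessing game of \cite{Merhav19}, with a limit on running time in place of a limit on
the number of states.

The parameters $\zeta>0$ and $q\ge0$ below are fixed rational numbers, and $d\ge1$ is a
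fixed integer. The degrees of the polynomials may depend on them. The accuracy
$\epsilon\in(0,1)$ is part of the input.

\section{Converse Theorem}
\label{conv}

\subsection{Preliminaries}

We first recall the limits that hold without any restriction on computation. If $Y$ is
a standard exponential random variable, then $G(x)$ is stochastically dominated by
$(1+Y)/Q(x)$. Also, $\Pr\{G(x)\le k\}\le kQ(x)$. Hence
\begin{equation}
\label{geometric}
2^{-1-\zeta}Q(x)^{-\zeta}\le\bE\{G(x)^\zeta\}\le c_\zeta Q(x)^{-\zeta},\qquad
c_\zeta\dfn\bE\{(1+Y)^\zeta\}.
\end{equation}
The natural figure of merit of a guessing distribution is therefore
$V_\zeta(Q)=\sum_xP(x)Q(x)^{-\zeta}$, where the sum is over the support of $P$. For
$\zeta=1$, it is exactly the expected number of guesses. By H\"older's inequality,
\begin{equation}
V_\zeta(Q)\ge V_\zeta^*\dfn\Big[\sum_xP(x)^{1/(1+\zeta)}\Big]^{1+\zeta},
\end{equation}
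with equality for the tilted distribution $Q_\zeta(x)\propto P(x)^{1/(1+\zeta)}$.

Let $r(x)$ be the {\it rank} of $x$, namely, its position in the list of all words in
order of non--increasing probability, with ties broken in a fixed way. No strategy,
with or without memory, has a $\zeta$--th moment below $\bE\{r(X)^\zeta\}$. Arikan's
inequalities \cite{Arikan96} state that
\begin{equation}
\label{arikan}
(1+n\ln\alpha)^{-\zeta}V_\zeta^*\le\bE\{r(X)^\zeta\}\le V_\zeta^*.
\end{equation}

For comparison with decomposable sources, we define a {\it sequential source} to be a
distribution on $\{0,1\}^n$ that is described by a Boolean circuit, of description
length $L\ge n$, which computes the conditional probability of the next symbol from
the preceding ones. Such a source can be both sampled and evaluated in polynomial
time.

\subsection{Main Result}

\begin{theorem}
\label{converse}
The existence of any one of the following implies that ${\rm NP}={\rm RP}$.
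\begin{itemize}
\item[(a)] A memoryless guesser with $\bE\{G(X)\}\le\poly(L)\cdot V_1^*$ for every
sequential source.
\item[(b)] A memoryless guesser with $\bE\{G(x)\}\le\poly(L)\cdot r(x)$ for every
finite--state source and every $x$ in its support, even if only sources without ties
are considered.
\item[(c)] An algorithm that receives a finite--state source and an integer $k$, runs
in time $\poly(L,k)$, and samples within total variation distance $1/4$ of the
distribution proportional to $P^k$.
\end{itemize}
\end{theorem}

\noindent
{\it Discussion.} By part (a), the ability to compute conditional probabilities is
not enough for optimal randomized guessing, so a direct theorem must use the
structure of the source. The obstacle is specific to guessing without memory. A
guesser with memory can list the words of any sequential source in the optimal order
by a best--first search over prefixes. Part (b) is a variant of the known hardness of
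finding the most probable word \cite{LP02}. It shows that a guarantee for individual
secrets cannot be stated in terms of the rank itself. Part (c) explains why the order
$q$ is held fixed in our results.\\

\noindent
{\it Proof of Theorem \ref{converse}.} In each part, we obtain a randomized
polynomial--time algorithm that finds a satisfying assignment of any satisfiable
formula in conjunctive normal form.

(a) Let the formula have $k$ variables, and let $n=3k$. The source draws $k$ fair
bits. If they satisfy the formula, it draws $2k$ more fair bits, and otherwise it emits
$2k$ zeros. Let $H$ be the set of words that begin with a satisfying assignment. If the
formula is satisfiable, then $|H|\ge2^{2k}$, and so
\[
V_1^*\le\big(2^{k/2}+|H|2^{-n/2}\big)^2\le4|H|^22^{-n}.
\]
By the Cauchy--Schwarz inequality,
$\bE\{G(X)\}\ge\sum_{x\in H}2^{-n}/Q(x)\ge2^{-n}|H|^2/Q(H)$. It follows that
$Q(H)\ge1/\poly(L)$, and polynomially many guesses reveal a satisfying assignment with
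high probability.

(b) Let the formula have $n$ variables and $c$ clauses, and let $\sigma(x)$ be the
number of clauses satisfied by $x$. Take
\[
P(x)\propto2^n\sigma(x)+\sum_{i=1}^n2^{i-1}x_i.
\]
Splitting each clause according to its first true literal expresses $P$ as a mixture of
polynomially many product distributions. Such a mixture is a finite--state source,
whose state records the component and the time. There are no ties, and the word of rank
one maximizes $\sigma$. It is guessed with probability at least $1/\poly(L)$.

(c) Take $P(x)\propto\sigma(x)$ and $k=cn$. Relative to one satisfying word, all
non--satisfying words together have weight at most $2^n(1-1/c)^{cn}\le1$ under $P^k$.
The sample is therefore satisfying with probability at least $1/4$.\qed

\section{Direct Theorem}
\label{direct}

\subsection{Preliminaries}

{\it Derivations.} A {\it derivation} is obtained by starting at the output gate and
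following one input of every sum gate, and both inputs of every product gate, down to
the leaves. The two branches of a product gate have disjoint scopes. Consequently, a
derivation contains each gate at most once, and it contains exactly one leaf for each
position. The weight $w(T,x)$ of a derivation $T$ at a word $x$ is the product of the
weights on its edges and the values of its leaves at $x$. Expanding the circuit gives
$A(x)=\sum_Tw(T,x)$.

The same expansion, started at any gate $g$, shows that $\sum_uA_g(u)$ is at most the
product, over all sum gates and leaves, of the sum of the weights or table entries of
that gate (with a zero sum replaced by 1). Hence $B\le L$.

Fix a gate $g$ and write $x=(u,v)$, where $u=x_{S_g}$ and $v$ is the rest of $x$. A
derivation that contains $g$ consists of a part rooted at $g$ and an outer part, and
these can be chosen independently. Therefore,
\begin{equation}
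\label{flow}
\sum_{T\ni g}w(T,x)=A_g(u)D_g(v)\le A(x),
\end{equation}
where the nonnegative integer $D_g(v)$ is the total weight of the outer parts. This is
the usual inside--outside factorization; see, e.g., \cite{Darwiche03}.\\

\noindent
{\it Smoothed rank.} For $P(x)>0$, define
\begin{equation}
N_d(x)=\sum_y\Big(\min\Big\{1,\frac{P(y)}{P(x)}\Big\}\Big)^d.
\end{equation}
Words that are at least as probable as $x$ are counted fully, and the others are
discounted. Clearly, $r(x)\le N_d(x)\le N_1(x)\le1/P(x)$. The next lemma shows that,
in terms of moments, smoothing costs only a constant factor. For $\theta>0$ and an
integer $k\ge0$, let
\[
R(\theta)=|\{x:~A(x)\ge\theta\}|,\qquad
\bar R(\theta)=\sum_x\min\Big\{1,\frac{A(x)}{\theta}\Big\},\qquad
\Phi(k)=\sum_{i=1}^ki^\zeta,
\]
and put $\Gamma=\sum_xA(x)r(x)^\zeta$.

\begin{lemma}
\label{hardy}
With $p=1+\zeta$,
\[
\int_0^\infty\bar R(\theta)^p\,d\theta\le p\Big(\frac p\zeta\Big)^p\Gamma
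\qquad\mbox{and}\qquad
\bE\{N_1(X)^\zeta\}\le ep\cdot\bE\{r(X)^\zeta\}.
\]
\end{lemma}

\noindent
{\it Proof.} The words with $A(x)\ge\theta$ are those of ranks $1,\ldots,R(\theta)$.
Thus $\Gamma=\int\Phi(R(\theta))d\theta\ge\frac1p\int R^p$. Moreover,
$\bar R(\theta)=\frac1\theta\int_0^\theta R(t)dt$. Hardy's inequality
\cite[Theorem 327]{HLP52} states that this averaging operator has norm at most
$p/(p-1)$ on $L^p(0,\infty)$, which gives the first claim. Next,
$N_1(x)=\bar R(A(x))$, and $\bar R$ is non--increasing. By H\"older's and Hardy's
inequalities,
\[
\sum_xA(x)N_1(x)^\zeta\le\sum_x\int_0^{A(x)}\bar R^\zeta=\int R\bar R^\zeta
\le\|R\|_p\|\bar R\|_p^\zeta\le\Big(\frac p\zeta\Big)^\zeta p\Gamma\le ep\Gamma.
\]
Dividing by $\sum_xA(x)$ gives the second claim.\qed

\subsection{Main Result}

\begin{theorem}
\label{guess}
The following hold for all decomposable sources.
\begin{itemize}
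\item[(a)] There is a memoryless guesser, with running time $\poly(L,1/\epsilon)$, for
which
\begin{equation}
Q(x)\ge(1-\epsilon)Q_\zeta(x)\quad\mbox{for every }x.
\end{equation}
In particular, $V_\zeta(Q)\le(1-\epsilon)^{-\zeta}V_\zeta^*$, and
\[
\bE\{G(X)^\zeta\}\le c_\zeta\Big(\frac{1+n\ln\alpha}{1-\epsilon}\Big)^\zeta
\bE\{r(X)^\zeta\}.
\]
\item[(b)] There is a memoryless guesser, independent of $\zeta$, such that for every
$x$ in the support of $P$,
\begin{equation}
\bE\{G(x)\}\le2^{d+2}(B+1)N_d(x).
\end{equation}
With $d=1$, this guesser satisfies, for all $\zeta>0$ simultaneously,
\[
\bE\{G(X)^\zeta\}\le e(1+\zeta)c_\zeta[8(B+1)]^\zeta\,\bE\{r(X)^\zeta\}.
\]
\end{itemize}
\end{theorem}

We derive this from a more general statement. Call a function $f$ on the nonnegative
integers {\it $d$--regular} if $f(0)=0$, its other values are positive rationals, and
\begin{equation}
\label{regular}
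f(t)\le2f(t')\quad\mbox{and}\quad f(t')\le2(t'/t)^df(t)
\qquad\mbox{whenever }1\le t\le t'.
\end{equation}
The factors of 2 leave room for rounding. We assume that $f(t)$ is computable in time
$\poly(L,1/\epsilon,\log t)$.

\begin{theorem}
\label{engine}
Let a circuit and a $d$--regular function $f$ be given, and let
$Z=\sum_{x\in\calX^n}f(A(x))$. Each of the following can be done by a randomized
algorithm in time $\poly(L,1/\epsilon)$.
\begin{itemize}
\item[(a)] Compute $F\ge0$ such that $|F-Z|\le\epsilon Z$ with probability at least
$3/4$.
\item[(b)] If $Z>0$, output a word whose distribution satisfies
$Q(x)\ge(1-\epsilon)f(A(x))/Z$ for every $x$.
\end{itemize}
\end{theorem}

\noindent
{\it Discussion.} Theorem \ref{guess} involves no limit in $n$ and no relation between
$n$ and $s$. For $\zeta=1$, part (a) comes within a factor $1/(1-\epsilon)$ of the
smallest expected number of guesses that any distribution can achieve. Part (b) is an
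individual--sequence statement. Running a given machine as a guesser, as in
\cite{Merhav19}, finds $x$ after $1/P(x)$ guesses on average. The smoothed rank is
never larger than this, and it may be exponentially smaller. For example, for a
memoryless binary source with $P(1)=0.1$, the all--one word has $1/P(x)=10^n$ and
$N_d(x)=2^n$. By Theorem \ref{converse}(b), $N_d(x)$ cannot be replaced by $r(x)$.

Two limitations should be noted. Unlike the Lempel--Ziv guesser, ours is given the
source. Some such information is necessary when $s$ is unrestricted, since a source
with $n$ states can emit any prescribed word with probability one. Also, the
polynomials obtained below have high degree, and we make no claim of practical speed.

As usual, taking the median of $O(\log(1/\beta))$ independent runs reduces the failure
probability in Theorem \ref{engine}(a) to $\beta$. The choice $f(t)=\calI\{t>0\}$
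gives the counting problems mentioned in the Introduction.\\

\noindent
{\it Proof of Theorem \ref{engine}(a).} Put $\rho(t)=f(t)/t$ for $t\ge1$. Throughout,
terms in which the argument of $\rho$ would be zero are omitted. Then
$Z=\sum_xA(x)\rho(A(x))$. We shall construct a random function $W$ of small support,
with $\bE\{W(x)\}=A(x)$, and output
\begin{equation}
\label{F}
F=\sum_xW(x)\rho(A(x)).
\end{equation}
The parameters are
\begin{equation}
\label{parameters}
\delta=\frac{\epsilon}{64M},\qquad C=2\Big(\frac2\delta\Big)^{d-1},\qquad
m=\bigg\lceil\Big(\frac{128MC}{\epsilon}\Big)^2\bigg\rceil.
\end{equation}

\noindent
{\it Step 1: The algorithm.} Process the gates in a fixed order in which every gate
comes after its inputs. For each gate $g$, we store a function $W_g$ on $\calX^{S_g}$,
as the list of its nonzero values.

To process $g$, first form a function $U_g$. If $g$ is a leaf, $U_g=A_g$. Otherwise,
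$U_g$ is obtained by applying the operation of $g$ to the stored functions of its
inputs. By induction, $U_g(u)>0$ implies $A_g(u)\ge1$. If $U_g$ vanishes identically,
put $W_g=0$. If not, compute, for $u$ in the support of $U_g$,
\begin{equation}
\label{pi}
Z_{g,j}=\sum_{u'}U_g(u')\rho(2^jA_g(u'))\quad(0\le j\le B),\qquad
\pi_g(u)=\sum_{j=0}^B\frac{U_g(u)\rho(2^jA_g(u))}{Z_{g,j}}.
\end{equation}
Here $A_g(u)$ is the exact value in the original circuit. The index $j$ ranges over the
possible orders of magnitude of the outer factor in (\ref{flow}). Note that
$\sum_u\pi_g(u)=B+1$.

Let $p_g(u)$ be the smallest member of $\{1,\frac12,\frac14,\ldots\}$ that is at least
$\min\{1,m\pi_g(u)\}$. Independently for each $u$ in the support of $U_g$, draw
\[
\xi_g(u)=\left\{\begin{array}{ll}
1/p_g(u)&\mbox{with probability }p_g(u),\\
0&\mbox{otherwise,}\end{array}\right.
\]
and store $W_g(u)=\xi_g(u)U_g(u)$. Finally, let $W$ be the function stored at the
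output gate, and return (\ref{F}). We first analyze this process with no limit on its
resources.\\

\noindent
{\it Step 2: Martingales.} Regard every multiplier $\xi_g(u)$ as equal to 1 unless and
until it is drawn. At any stage, define the current weight of a derivation by
\[
\tilde w(T,x)=w(T,x)\prod_{g\in T}\xi_g(x_{S_g}).
\]
Each gate occurs at most once in $T$, and each multiplier has conditional mean 1 given
the earlier stages. Hence $\tilde w(T,x)$ is a nonnegative martingale, starting at
$w(T,x)$. At the end, $W(x)=\sum_T\tilde w(T,x)$.

Consider the moment just before $g$ is processed, and write $x=(u,v)$ as in
(\ref{flow}). In a derivation that contains $g$, the multipliers of $g$ and of the
gates above it are still equal to 1. The other gates of the outer part have scopes
disjoint from $S_g$. Thus, at this moment,
\begin{equation}
\label{randomflow}
\sum_{T\ni g}\tilde w(T,x)=U_g(u)\tilde D_g(v),
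\end{equation}
where $\tilde D_g(v)\ge0$ is the total current weight of the outer parts. It does not
depend on $u$, and it vanishes if $D_g(v)=0$. The two factors in (\ref{randomflow}) may
be dependent, but the martingale property gives
\begin{equation}
\label{unbiased}
\bE\{U_g(u)\tilde D_g(v)\}=A_g(u)D_g(v).
\end{equation}

\noindent
{\it Step 3: Good and bad derivations.} Call a gate $g$ {\it heavy} at $x=(u,v)$ if
$A_g(u)D_g(v)\ge\delta A(x)$. Call the pair $(T,x)$ {\it good} if all gates of $T$ are
heavy at $x$, and {\it bad} otherwise. These notions refer to the original circuit, and
they are not random. At each stage, let
\[
F^{\rm good}=\sum_{(T,x)\ {\rm good}}\tilde w(T,x)\rho(A(x)),
\]
and define $F^{\rm bad}$ similarly. Both are martingales. Their sum is $Z$ at the start
and $F$ at the end. By (\ref{flow}) and a union bound over the gates, the bad
derivations at $x$ have total weight at most $M\delta A(x)$. Consequently, at every
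stage,
\begin{equation}
\label{bad}
\bE\{F^{\rm bad}\}\le M\delta Z.
\end{equation}

\noindent
{\it Step 4: The increment at one gate.} Let $\Delta_g$ be the change in $F^{\rm good}$
when $g$ is processed. We claim that
\begin{equation}
\label{increment}
\bE|\Delta_g|\le\frac{4CZ}{\sqrt m}.
\end{equation}
We may assume that $A_g$ is not identically zero. For each $v$ with $D_g(v)\ge1$, let
$j(v)=\lfloor\log D_g(v)\rfloor$. By (\ref{mass}) and (\ref{flow}), $0\le j(v)\le B$.
For such $v$, and for $u$ with $A_g(u)\ge1$, put $t(u,v)=2^{j(v)}A_g(u)$, so that
\begin{equation}
\label{t}
t(u,v)\le A_g(u)D_g(v)<2t(u,v),\qquad t(u,v)\le A(u,v).
\end{equation}
All sums in this step are over these $u$ and $v$. If $g$ is heavy at $(u,v)$, then
$1\le A(u,v)/t(u,v)\le2/\delta$, and the second inequality in (\ref{regular}) yields
\begin{equation}
\label{rho}
\rho(A(u,v))\le C\rho(t(u,v)).
\end{equation}

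We have $\Delta_g=\sum_u[\xi_g(u)-1]c(u)$, where
\[
c(u)=\sum_v\rho(A(u,v))\sum_{T\ni g:~(T,(u,v))\ {\rm good}}\tilde w(T,(u,v))
\]
is evaluated just before $g$ is processed. The inner sum is empty unless $g$ is heavy
at $(u,v)$. By (\ref{randomflow}) and (\ref{rho}),
\begin{equation}
\label{c}
0\le c(u)\le C\sum_v\tilde D_g(v)U_g(u)\rho(2^{j(v)}A_g(u)).
\end{equation}
Define
\[
Y_g=\sum_{u,v}U_g(u)\tilde D_g(v)\rho(t(u,v))=\sum_v\tilde D_g(v)Z_{g,j(v)}.
\]
If $U_g$ vanishes identically, then $Y_g=\Delta_g=0$. Otherwise, (\ref{pi}) gives
$U_g(u)\rho(2^jA_g(u))\le Z_{g,j}\pi_g(u)$ for every $j$, and so (\ref{c}) implies both
\[
c(u)\le CY_g\pi_g(u)\qquad\mbox{and}\qquad\sum_uc(u)\le CY_g.
\]
Given the earlier stages, the multipliers are independent, with mean 1 and variance
$1/p_g(u)-1$. This variance is zero if $p_g(u)=1$, and it is at most $1/[m\pi_g(u)]$
otherwise. Therefore,
\[
\bE\{\Delta_g^2\,|\,\mbox{earlier stages}\}\le
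\sum_{u:~U_g(u)>0}\frac{c(u)^2}{m\pi_g(u)}
\le\frac{CY_g}{m}\sum_uc(u)\le\frac{(CY_g)^2}{m}.
\]
Taking the square root first, and the expectation afterwards, we obtain
$\bE|\Delta_g|\le C\,\bE\{Y_g\}/\sqrt m$. Thus only the first moment of $Y_g$ is
needed. By (\ref{unbiased}), (\ref{t}) and the first inequality in (\ref{regular}),
\[
\bE\{Y_g\}=\sum_{u,v}A_g(u)D_g(v)\rho(t(u,v))\le2\sum_{u,v}f(t(u,v))
\le4\sum_{u,v}f(A(u,v))\le4Z.
\]
The last step holds because distinct pairs $(u,v)$ are distinct words. This proves
(\ref{increment}).

Summing (\ref{increment}) over the gates, and using (\ref{bad}) at the start and at the
end, we get
\[
\bE|F-Z|\le\frac{4MCZ}{\sqrt m}+2M\delta Z\le\frac{\epsilon Z}{16}.
\]
By Markov's inequality, $|F-Z|\le\epsilon Z$ with probability at least $15/16$. If
$Z=0$, then $F=0$ surely.\\

\noindent
{\it Step 5: Running time.} Since $p_g(u)\le2m\pi_g(u)$, the expected number of nonzero
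values of $W_g$ is at most $2m(B+1)$. The martingale argument of Step 2, applied to
derivations rooted at $g$, gives $\bE\{\sum_uW_g(u)\}=\sum_uA_g(u)\le2^B$. We now stop
the algorithm, and return 0, as soon as some $W_g$ has more than $K=32Mm(B+1)$ nonzero
values or has total mass above $16M2^B$. By Markov's inequality and a union bound, this
happens with probability at most $1/8$. The total failure probability is thus below
$1/4$.

Until the algorithm stops, each $U_g$ has at most $\max\{\alpha,MK,K^2\}$ nonzero
values. The multipliers are integers, so all stored values are integers of
polynomially many bits. The quantities in (\ref{pi}) and (\ref{F}) can therefore be
computed exactly in polynomial time, and each $\xi_g(u)$ can be drawn from
polynomially many fair bits.\qed\\

\noindent
{\it Proof of Theorem \ref{engine}(b).} We use the reduction from sampling to counting
of Jerrum, Valiant and Vazirani \cite{JVV86}. For a prefix $x^i=(x_1,\ldots,x_i)$, let
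$Z(x^i)$ be the sum of $f(A(y))$ over the words $y$ that begin with $x^i$. Setting to
zero the leaf entries that disagree with the prefix gives a circuit to which part (a)
applies, and so $Z(x^i)$ can be estimated.

Let $\eta=\epsilon/(4n)$. Given $x^{i-1}$, estimate the $\alpha$ numbers
$Z(x^{i-1}a)$, using fresh random bits, so that all of them have relative error at most
$\eta$ with probability at least $1-\eta$. Draw the next symbol in proportion to the
estimates. This draw is made from fair bits by rejection, and it is abandoned with
probability at most $\eta$. If it is abandoned, or if all estimates are zero, output an
arbitrary word.

For any $x$ with $A(x)>0$, the probability of passing from $x^{i-1}$ to $x^i$ is at
least
\[
(1-\eta)^2\cdot\frac{1-\eta}{1+\eta}\cdot\frac{Z(x^i)}{Z(x^{i-1})}
\ge(1-4\eta)\frac{Z(x^i)}{Z(x^{i-1})}.
\]
The product over $i$ is at least $(1-\epsilon)f(A(x))/Z$.\qed\\

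\noindent
{\it Proof of Theorem \ref{guess}.} (a) Let $f(t)$ be a rational approximation of
$t^{1/(1+\zeta)}$, within a factor $e^{\pm\epsilon/4}$. This function is 1--regular, and
$f(A(x))/Z\ge e^{-\epsilon/2}Q_\zeta(x)$. Apply Theorem \ref{engine}(b) with accuracy
$\epsilon/2$. The bound on the moment follows from (\ref{geometric}) and
(\ref{arikan}).

(b) Using fair bits, choose $j\in\{0,\ldots,B\}$ so that each value has probability at
least $1/[2(B+1)]$. Apply Theorem \ref{engine}(b), with accuracy $1/2$, to the
$d$--regular function $f_j(t)=(\min\{t,2^j\})^d$. Given $x$, consider
$j=\lfloor\log A(x)\rfloor$. Since $A(x)/2<2^j\le A(x)$,
\[
\frac{\sum_yf_j(A(y))}{f_j(A(x))}=
\sum_y\Big(\min\Big\{1,\frac{A(y)}{2^j}\Big\}\Big)^d\le2^dN_d(x).
\]
Hence $\bE\{G(x)\}=1/Q(x)\le2^{d+2}(B+1)N_d(x)$. The bound on the moments follows from
(\ref{geometric}) and Lemma \ref{hardy}.\qed

\section{Computing the Fundamental Limits}
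\label{limits}

The quantities in (\ref{arikan}) are sums of $\alpha^n$ terms, and no closed form is
known for their growth rate in the case of a general hidden Markov source. Theorem
\ref{engine} makes all of them computable in polynomial time. This includes the
performance of the optimal list, although the list itself cannot be started
efficiently.

Call a finite--state source {\it irreducible} if every state can be reached from every
other state. Let $b$ be the least integer such that all nonzero probabilities
$P(a,z'|z)$ are at least $2^{-b}$.

\begin{theorem}
\label{compute}
Each of the following can be computed, with probability at least $3/4$, in time
polynomial in $1/\epsilon$ and the length of the description of the source.
\begin{itemize}
\item[(a)] The sum $\sum_{x:~P(x)>0}P(x)^q$ for a decomposable source, with relative
error $\epsilon$.
\item[(b)] The optimal guessing moment $\bE\{r(X)^\zeta\}$ of a decomposable source,
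with relative error $\epsilon$.
\item[(c)] The guessing exponent $\lim_{n\to\infty}\frac1n\log\bE\{r(X^n)^\zeta\}$ of
an irreducible finite--state source, with additive error $\epsilon$.
\end{itemize}
\end{theorem}

\noindent
{\it Discussion.} Part (a) gives the R\'enyi entropy of order $q\ne1$ of the whole
word to within an additive $O(\epsilon)$. In part (c), the number of states is part of
the input, and no bound on the mixing time is required.\\

\noindent
{\it Proof of Theorem \ref{compute}.} (a) Apply Theorem \ref{engine}(a) to a rational
approximation of $t^q$ on the positive integers, with $d=\max\{1,\lceil q\rceil\}$, and
divide by $[\sum_xA(x)]^q$.

(b) We use the notation of Lemma \ref{hardy}. It suffices to approximate $\Gamma$. Let
$\eta\in(0,1)$ be rational. Put $\theta_{-1}=0$ and $\theta_i=(1+\eta)^i$ for
$i=0,1,\ldots$, up to the first value that exceeds $2^B$. The sum
\begin{equation}
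\label{riemann}
\sum_{i\ge0}(\theta_i-\theta_{i-1})\Phi(R(\theta_i))
\end{equation}
is what $\Gamma$ becomes when each $A(x)$ is rounded down to the grid. It therefore lies
between $\Gamma/(1+\eta)$ and $\Gamma$.

For each $i$, apply Theorem \ref{engine} to $f(t)=\min\{t,\theta_i\}$. Part (a) of that
theorem estimates $Z=\theta_i\bar R(\theta_i)$. Under the distribution $f(A(x))/Z$, the
event $\{A(x)\ge\theta_i\}$ has probability $R(\theta_i)/\bar R(\theta_i)$. Part (b)
samples this distribution to any prescribed accuracy in total variation, so the
probability can be estimated by an empirical frequency. Multiply the two estimates and
round to the nearest integer; since $R(\theta_i)$ is an integer, rounding at most
doubles the error. In time $\poly(L,1/\eta)$, and with probability at least $3/4$, we
obtain integers $\hat R_i\ge0$ such that
\[
|\hat R_i-R(\theta_i)|\le\eta\bar R(\theta_i)\quad\mbox{for all }i.
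\]
Since $R\le\bar R$, it follows that
$|\Phi(\hat R_i)-\Phi(R(\theta_i))|\le2^\zeta\eta\bar R(\theta_i)^p$. As $\bar R$ is
non--increasing, replacing $R(\theta_i)$ by $\hat R_i$ changes (\ref{riemann}) by at
most $2^\zeta\eta\int\bar R^p$. By Lemma \ref{hardy}, this is $O(\eta)\Gamma$, with a
constant that depends only on $\zeta$.

Finally, $\Phi(k)$ can be evaluated with relative error $O(\eta)$, by direct summation
if $k\le1/\eta$, and by $k^p/p$ otherwise. We take $\eta$ to be a sufficiently small
constant multiple of $\epsilon$.

(c) Let $q=1/(1+\zeta)$, and put
\[
\Psi_n(z)=\sum_{x\in\calX^n}P(x|z)^q,\qquad\Psi_n=\sum_z\Psi_n(z),
\]
where $z$ is the initial state. For words $u$ and $v$, we have
$P(uv|z)\le P(u|z)\max_{z'}P(v|z')$, and hence $\Psi_{n+k}\le\Psi_n\Psi_k$. Therefore,
$\lambda=\lim_n\frac1n\log\Psi_n$ exists, it is at most $\frac1n\log\Psi_n$ for every
$n$, and it lies in $[0,\log\alpha]$.

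For any two states, some word of length less than $s$ is emitted in passing from the
first to the second with probability at least $2^{-sb}$. Since $t^q$ is subadditive,
$\Psi_n(z_1)$ is non--decreasing in $n$. These two facts give
$\Psi_{n+s}(z_1)\ge2^{-sb}\Psi_n/s$, so $\Psi_n(z_1)$ also has growth rate $\lambda$.
By (\ref{arikan}), the guessing exponent exists and equals $(1+\zeta)\lambda$.

It remains to bound the rate of convergence. Let $P(u,z'|z)$ be the probability of
emitting the word $u$ and arriving at $z'$. By subadditivity, there are states $z,z'$
with $\sum_{u\in\calX^n}P(u,z'|z)^q\ge\Psi_n/s^2$. Let $w$ be a word of length $\ell<s$
that leads from $z'$ to $z$, as above. The words of the form $u_1wu_2w\cdots u_kw$ show
that $\Psi_{k(n+\ell)}\ge(2^{-sb}\Psi_n/s^2)^k$. Letting $k\to\infty$, and using
$\ell\lambda\le s\log\alpha$, we obtain
\[
0\le\frac{\log\Psi_n}{n}-\lambda\le\frac{sb+2\log s+s\log\alpha}{n}.
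\]
A polynomially large $n$ therefore suffices, and each $\Psi_n(z)$ is estimated by part
(a).\qed

\section{Side Information}
\label{si}

Suppose now that the guesser observes a word $y$, and that the pair $(X,Y)$ is emitted
by a finite--state source with probabilities $P(a,a',z'|z)$, where $a$ is the symbol of
$X$ and $a'$ is the symbol of $Y$. This includes the case where $X$ comes from a
finite--state source and $Y$ is the output of a finite--state channel fed by $X$.

Fix $y$ with $P(y)>0$, and scale the probabilities to integers $\mu(a,a',z'|z)$. In
layer $i$ of the circuit (\ref{backward}), including the last one, replace
$\mu(a,z'|z)$ by $\mu(a,y_i,z'|z)$. The output is then proportional to $P(x|y)$, so the
conditional source is decomposable, and its circuit can be written down in polynomial
time. Theorems \ref{guess} and \ref{compute}(a,b) therefore hold for every individual
$y$, with ranks and smoothed ranks taken with respect to $P(\cdot|y)$.

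In particular, there is a guesser with running time $\poly(L,1/\epsilon)$ for which
\[
Q(x|y)\ge(1-\epsilon)\frac{P(x,y)^{1/(1+\zeta)}}{\sum_{x'}P(x',y)^{1/(1+\zeta)}}
\]
for all $x$ and all such $y$. Averaging over $y$ gives
\begin{equation}
\sum_{x,y}P(x,y)Q(x|y)^{-\zeta}\le(1-\epsilon)^{-\zeta}
\sum_y\Big[\sum_xP(x,y)^{1/(1+\zeta)}\Big]^{1+\zeta}.
\end{equation}
By H\"older's inequality, applied separately for each $y$, the sum on the right--hand
side is the minimum of the left--hand side over all conditional guessing distributions.
Thus the optimum with side information is also approached in polynomial time, for every
length and every number of states.

\end{document}
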